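\documentstyle[12pt,fullpage]{article}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\title{The Optimal Weight Guarantee for Degree-4 Spanning Trees in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every finite set of points in the Euclidean plane is shown to have a spanning
tree of maximum degree 4 whose weight is at most
$(4+2\sin 36^\circ)/5=1.0351\ldots$ times that of a minimum spanning tree.
This constant is the best possible. It was conjectured by Fekete, Khuller,
Klemmstein, Raghavachari and Young, and the best earlier bound was $1.1381$.
For maximum degree 3, the guarantee is improved from $1.402$ to $4/3$.
Both trees are obtained from a minimum spanning tree by adoptions, chosen by
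rounding a fractional flow that is read off from the angles of the tree.
Given the minimum spanning tree, both can be found in linear time.
\end{abstract}

\section{Introduction}

Given a finite set of points in the plane and an integer $d$, we ask how much
heavier than a minimum spanning tree (MST) a spanning tree of maximum degree
$d$ may have to be. Let $\tau_d$ be the supremum, over all point sets, of the
ratio between the weight of the lightest such tree and the weight of an MST.
It is known that $\tau_2=2$~\cite{FKKRY} and that $\tau_d=1$ for
$d\ge5$~\cite{MS}. In the two remaining cases, finding the lightest tree is
NP-hard~\cite{FH,PV}.

Fekete et al.~\cite[Thm.~3]{FKKRY} showed that in any metric, a spanning tree
$T$ can be made to satisfy degree bounds $d(v)\ge2$ while its weight grows by
a factor of at most
$$2-\min\Big\{\frac{d(v)-2}{\deg_T(v)-2}:\deg_T(v)>2\Big\}.$$
They also showed that this factor is optimal for general metrics. In the plane
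it gives $\tau_4\le4/3$ and $\tau_3\le5/3$. They conjectured that the true
values are $1.035\ldots$ and $1.103\ldots$, the ratios of a regular pentagon
and of a square, each taken with its center.

In this paper, we prove the conjecture for degree 4:\footnote{The formula
in~\cite{FKKRY} is printed with $\sin\frac{\pi}{10}$. The numerical value
given there corresponds to $\sin\frac{\pi}{5}$.}
$$\tau_4=\frac{4+2\sin36^\circ}{5}=1.0351\ldots$$
We also show that $\tau_3\le4/3$. This improves the best known bound, but falls
short of the conjectured value.

As in~\cite{FKKRY}, we exhibit a cheap fractional flow and convert it into
{\em adoptions}, each of which hands one edge of a vertex to a neighbor.
The main new ingredient is the choice of the flow. We attach a {\em defect}\/
to each side of each end of a tree edge. The defects at a vertex have a sum
that depends only on its degree, and a small defect indicates a cheap
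adoption. Moreover, the two defects on one side of an edge add up to at least
$90^\circ$. Consequently, when a vertex sends flow along an edge, the angles at
the other end leave room to absorb it or to pass it on.

Khuller, Raghavachari and Young~\cite{KRY} gave the two lower bounds above and
proved $\tau_3\le1.5$ and $\tau_4\le1.25$. Chan~\cite{Ch} obtained
$\tau_3<1.402$ and $\tau_4<1.143$ with a recursion in which the edge from a
vertex to its parent may itself be moved; we use such moves too. Jothi and
Raghavachari~\cite{JR} sharpened the analysis of his algorithm to
$\tau_4<1.1381$. To our knowledge these were the best bounds in the plane.
For degree 3 in arbitrary dimension, Zbarsky's factor of $1.559$~\cite{Zb} was
recently lowered to $1.514$ by Han, Ismailescu and Kim~\cite{HIK}.

An inequality between the angles at the two ends of an MST edge was proved by
Angelini et al.~\cite{An}, and Biniaz~\cite{Bi} applied it to the bottleneck
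version of our problem. Lemma~\ref{opposite} is of the same kind, but it also
takes the lengths of the edges into account.

\section{Adoption at a Corner}

Fix a set of at least two points and an MST $T$ of maximum degree at most~5,
which always exists~\cite{MS}. We write $w(T)$ for its weight, and we measure
all angles in degrees. We use two standard facts. Edges of $T$ meet only at
common endpoints, and for any two vertices $a,b$,
\begin{equation}\label{mst}
|ab|\ \ge\ \mbox{the length of each edge on the path from $a$ to $b$ in $T$.}
\end{equation}
In particular, adjacent edges form an angle of at least $60$.

\begin{definition}\rm
The edges at a vertex of degree $k$ divide the full angle there into $k$
{\em corners}. (A leaf has one corner, of angle $360$.)
\begin{itemize}
\item A corner has two {\em halves}, one for each bounding edge. That edge is
the {\em rail}\/ of the half. We write $|h|$ for the length of the rail of $h$,
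and $h^*$ for the other half of the same corner.
\item Each side of an edge is bordered by one half at each end. These two
halves are {\em opposite}. We write $\bar h$ for the half opposite to $h$.
\item Let $h$ be a half at $v$ with rail $vu$, in a corner of angle $\theta$
whose other edge is $vx$. If $\theta<180$, put $\beta=\angle vux$; the
{\em defect}\/ of $h$ is $\alpha(h)=\theta-\beta$. If $\theta\ge180$, it is
$\alpha(h)=\frac32\theta-90\ge180$.
\end{itemize}
\end{definition}

Defects are nonnegative, since $|ux|\ge|vx|$. In every corner,
\begin{equation}\label{twin}
\alpha(h)+\alpha(h^*)=3\theta-180 .
\end{equation}
Hence, at a vertex $v$ of degree $k$,
\begin{equation}\label{sum}
\sum_{h\ {\rm at}\ v}\alpha(h)=180(6-k).
\end{equation}
If $\theta<180$ and $\alpha=\alpha(h)$, then (\ref{twin}) and
$\beta\le\theta<180-\beta$ give
\begin{equation}\label{beta}
\theta\ge60+\alpha/3,\qquad 60-2\alpha/3\le\beta<90 .
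\end{equation}

If $v$ is not a leaf, the half $h$ determines an adoption: {\em move}\/ the
$v$-end of the edge $vx$ to $u$. Its {\em cost}\/ is $c(h)=|ux|-|vx|$ if
$\alpha(h)\le90$, and $c(h)=|h|$ otherwise.

\begin{definition}\rm
A set of halves at non-leaf vertices is {\em legal}\/ if
\begin{itemize}
\item[(a)] no two halves at the same vertex move the same edge;
\item[(b)] the set can be ordered so that no half comes after one that moves
its rail; and
\item[(c)] if an edge is moved at both ends, then the two corners involved lie
on the same side of it.
\end{itemize}
\end{definition}

\begin{lemma}\label{legal}
The adoptions of a legal set $S$ produce a spanning tree of weight at most
$w(T)+\sum_{h\in S}c(h)$. Each half in $S$ lowers the degree of its own vertex
by one and raises the degree of the other end of its rail by one.
\end{lemma}
\begin{proof}
Perform the adoptions in the order given by (b). Each slides one end of an edge
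along another edge of the current tree, so the graph remains a spanning tree,
and the degrees change as stated.

Sliding an end along the rail of $h$ lengthens an edge by at most $|h|$. So
the weight bound needs proof only for an edge $vu$ that is moved at both ends
by halves of defect at most $90$. Say $v$ moves to $x$ and $u$ moves to $q$.
By (c), $x$ and $q$ lie on the same side of the line $vu$. We must show that
$$|xq|+|vu|\le|xu|+|vq| .$$
If the segments $xu$ and $vq$ meet, this is the triangle inequality. If they do
not, then by symmetry we may assume $\angle vuq<\angle vux$. By (\ref{mst}),
$\angle uvq\le\angle vuq<\angle vux\le\angle uvx$, so $q$ lies in the triangle
$vux$. Then $|xq|\le\max(|xv|,|xu|)=|xu|$, and $|vu|\le|vq|$.
\end{proof}

The next lemma bounds the cost of an adoption in terms of its defect. Put
$$H(\alpha)=2\sin(30+\alpha/3)-1 .$$

\begin{lemma}\label{cost}
Let $\alpha=\alpha(h)\le90$. Then $c(h)\le\frac{\alpha}{90}|h|$. If also
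$\alpha\le\alpha(h^*)$, then $c(h)\le H(\alpha)|h|$.
\end{lemma}
\begin{proof}
By the law of sines,
$$\frac{c(h)}{|h|}=\frac{\sin\theta-\sin\beta}{\sin(\theta+\beta)}
=\frac{\sin(\alpha/2)}{\sin(\theta-\alpha/2)},$$
where $\theta-\alpha/2=(\theta+\beta)/2<90$. Since $\theta\ge60+\alpha/3$, this
is at most
$$\frac{\sin(\alpha/2)}{\sin(60-\alpha/6)}=1-2\cos(60+\alpha/3).$$
The last function is convex on $[0,90]$ and rises from 0 to 1, so it is at most
$\alpha/90$. If $\alpha\le\alpha(h^*)$, then $\theta\ge60+2\alpha/3$ by
(\ref{twin}), and the ratio is at most
$\sin(\alpha/2)/\sin(60+\alpha/6)=H(\alpha)$.
\end{proof}

\section{Angles Along an Edge}

In this section we show that a small defect at one end of an edge forces room
at the other end. For points $x,q$ strictly on the same side of a line $vu$, we
use the notation
$$\theta=\angle uvx,\quad\beta=\angle vux,\quad
\phi=\angle vuq,\quad\xi=\angle uvq,$$
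$$r=|vu|,\quad R=|vx|,\quad D=|ux|,\quad R'=|uq|,\quad D'=|vq|,\quad d=|xq| .$$

\begin{lemma}\label{four}
If $\max(r,R,R')\le d\le D$ and $D'\ge r$, then
$\cos(\theta-\beta+\phi-\xi)\le0$.
\end{lemma}
\begin{proof}
Regard the points as complex numbers, with $u=-v=r/2$ and with $x,q$ in the
upper half-plane. The number $X=(x-v)(x-u)$ has modulus $RD$ and argument
$180+\theta-\beta$. The number $Q=(q-v)(q-u)$ has modulus $R'D'$ and argument
$180-\phi+\xi$. Also $X-Q=x^2-q^2$, so the parallelogram law gives
$$|X-Q|^2=d^2\,|x+q|^2=d^2(R^2+D^2+R'^2+D'^2-r^2-d^2).$$
By the law of cosines, $-2RDR'D'\cos(\theta-\beta+\phi-\xi)$ equals
$|X-Q|^2-|X|^2-|Q|^2$, which is
$$(d^2-R^2)(D^2-d^2)+(d^2-R'^2)(D'^2-d^2)+d^2(d^2-r^2).$$
The first term is nonnegative. Since $D'\ge r$, the other two add up to at
least $R'^2(d^2-r^2)\ge0$.
\end{proof}

In the next two lemmas, $h$ is at $v$ and $\bar h$ is at $u$. The other edges
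of their corners are $vx$ and $uq$.

\begin{lemma}\label{opposite}
For every half $h$, we have $\alpha(h)+\alpha(\bar h)\ge90$.
\end{lemma}
\begin{proof}
We may assume that both corners have angle less than $180$. The sum in question
is then $\theta-\beta+\phi-\xi$, and it is nonnegative. By (\ref{mst}),
$d\ge\max(r,R,R')$ and $D,D'\ge r$. If $d\le D$, or symmetrically $d\le D'$,
apply Lemma~\ref{four}.

Otherwise $xq$ is a longest side of both triangles $xvq$ and $xuq$, so
$|\theta-\xi|\ge60$ and $|\phi-\beta|\ge60$. Since $\theta,\phi\ge60$ and
$\xi,\beta<90$, both differences are positive, and the sum is at least $120$.
\end{proof}

To reach the exact constant we need two refinements.

\begin{lemma}\label{hidden}
Suppose that $\alpha=\alpha(h)\le20$ and that the corner of $\bar h$ has angle
$\phi$ with $90\le\phi\le108.5-\alpha/2$. Then the other half of that corner
has defect at most $\alpha+2(\phi-90)$.
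\end{lemma}
\begin{proof}
That defect is $\phi-(180-\phi-\xi)=\xi+2(\phi-90)$, so we must show
$\xi\le\alpha$. Suppose that $\xi>\alpha$. Scale so that $r=1$, and put
$M=\max(1,R)$. We will show that $|xq|<M$, contrary to (\ref{mst}).

By (\ref{beta}), the angle $\angle xuq=\phi-\beta$ lies between $0$ and $52$.
Let $q_1$ be the point of the ray $uq$ that is equidistant from $u$ and $x$.
Lemma~\ref{cost} gives $D\le R+\frac29\le\frac{11}{9}M$, so
$$|xq_1|\le\frac{D}{2\cos52}<M .$$
Let $q_0$ be the point of the segment $uq$ with $\angle uvq_0=\alpha$. Since
$|xq|\ge|uq|$, the point $q$ lies on the segment $q_0q_1$, and $q\ne q_0$. It
therefore suffices to show that $|xq_0|\le M$.

We have $\angle xvq_0=\beta$ and $L:=|vq_0|=\sin\phi/\sin(\phi+\alpha)$. This
expression is nondecreasing in $\phi$. Put $\beta_0=60-\alpha/3$. Note that
$\phi\le2\beta_0$, and that $R\ge1$ if and only if $\beta\ge\beta_0$.

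If $R\ge1$, then $\phi\le2\beta$, so
$L\le\sin2\beta/\sin(2\beta+\alpha)=2R\cos\beta$. Hence
$|xq_0|^2=R^2+L^2-2RL\cos\beta\le R^2$.

If $R<1$, then $\theta<\beta_0+\alpha<73.4$, and $D\ge1$ gives
$R\ge2\cos\theta>0.57$. Also
$L\le\sin2\beta_0/\sin(2\beta_0+\alpha)=2\cos\beta_0$. Thus
$2L\cos\beta_0\le4\cos^2\beta_0<1.43<1+R$, and
$$|xq_0|^2\le R^2+L^2-2RL\cos\beta_0\le1+L^2-2L\cos\beta_0\le1 .$$
\end{proof}

\begin{lemma}\label{valley}
Suppose that the halves opposite to the two halves of a corner have defects
$\alpha_1,\alpha_2<45$. Then the angle $\phi$ of the corner is at least
$135-(\alpha_1+\alpha_2)/2$.
\end{lemma}
\begin{proof}
We may assume $\phi<180$. Let the corner be at $u$, between $uv_1$ and $uv_2$.
Let $v_ix_i$ be the other edge of the corner containing the $i$th opposite
half. Put $\beta_i=\angle v_iux_i$, $D_i=|ux_i|$ and $d=|x_1x_2|$. By
(\ref{mst}), each of the four edges of the path $x_1v_1uv_2x_2$ has length at
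most $d$.

By Lemma~\ref{opposite} and (\ref{twin}), $\phi>90$. So both rays $ux_i$ lie
inside the corner. In the triangle $uv_ix_i$, the angles at $u$ and $x_i$ are
acute, and one of them is at least $45$, since otherwise $\alpha_i>45$. Hence
$D_i\le\sqrt2\,d$. Assume that $D_1\ge D_2$, and put
$\psi=\angle v_1ux_2=\phi-\beta_2$.

We first note what happens if $\psi<\beta_1$. The edge $v_2x_2$ then crosses
the ray $ux_1$ within distance $D_2\le D_1$ of $u$. It does not meet the edge
$v_1x_1$, so $x_2$ lies inside the triangle $uv_1x_1$. It follows that $d<D_1$
and $d+D_2<|x_1v_1|+|v_1u|\le2d$. Thus $\psi<\beta_1$ implies $D_2<d<D_1$.

There are two cases. Suppose first that $D_2<d<D_1$, and put
$\xi=\angle uv_1x_2$. Lemma~\ref{four}, applied to the points $v_1,u,x_1,x_2$,
gives $\cos(\alpha_1+\psi-\xi)\le0$. We claim that $\alpha_1+\psi-\xi>-90$.
If $\psi<\beta_1$, then $\xi<\angle uv_1x_1=\alpha_1+\beta_1$, and the quantity
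exceeds $\psi-\beta_1>-90$. If $\psi\ge\beta_1$, then $\xi<180-\psi$ shows that
it exceeds $\alpha_1+2\beta_1-180\ge-60-\alpha_1/3$. This proves the claim, and
so $\psi-\xi\ge90-\alpha_1$. Also $|v_1x_2|\ge|v_1u|$ gives
$2\psi+\xi\ge180$. Adding these, $\psi\ge90-\alpha_1/3$. By (\ref{beta}),
$$\phi=\psi+\beta_2\ge150-\alpha_1/3-2\alpha_2/3 .$$

In the other case, $\psi\ge\beta_1$, and
$\omega=\angle x_1ux_2=\phi-\beta_1-\beta_2$. If $d\ge D_1$, then
$\omega\ge60$. If $d\le D_2$, then $D_1,D_2\in[d,\sqrt2\,d]$, so
$$\sin^2(\omega/2)=\frac{d^2-(D_1-D_2)^2}{4D_1D_2}
\ge\frac{1-(\sqrt2-1)^2}{8}>0.1 ,$$
and $\omega>30$. By (\ref{beta}), $\phi\ge150-2(\alpha_1+\alpha_2)/3$.

Since $\alpha_1,\alpha_2<45$, each of the two bounds implies the lemma.
\end{proof}

\section{Trees of Degree Four}

Put $\kappa=H(18)=2\sin36-1=0.17557\ldots$ Our goal is a legal set of cost at
most $\frac{\kappa}{5}w(T)$ that brings every degree down to at most 4.

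\subsection{The Flow}

Let $\sigma=27H'(18)/\kappa=\pi\cos36/(10\kappa)=1.4476\ldots$, and define
$$F_4(\alpha)={\textstyle\frac{29}{30}}(45-\alpha),\qquad
F_5(\alpha)=27-\sigma(\alpha-18),\qquad C=\max(F_4,F_5,0).$$
We have $F_5\le F_4$ for $\alpha\ge20$, and $C(\alpha)=0$ for $\alpha\ge45$.
On $[0,45]$ the function $C$ is convex and piecewise linear, with slopes
$-\sigma$ and $-\frac{29}{30}$. Checking the endpoints shows that
\begin{equation}\label{capbounds}
C(\alpha)\le1.18(45-\alpha)\ \mbox{ on }[0,45],\qquad
C(\alpha)\le2.9(18.5-\alpha/2)\ \mbox{ on }[0,20].
\end{equation}

For a vertex $v$ of degree $k$, let $F_v=F_5$ if $k=5$, and $F_v=F_4$
otherwise. By (\ref{sum}), the sum of $F_v(\alpha(h))$ over the halves at $v$
is $270$ if $k=5$, and $\frac{29}{30}\cdot270(k-4)$ if $k\le4$. In both cases,
\begin{equation}\label{supply}
\sum_{h\ {\rm at}\ v}F_v(\alpha(h))\ge270(k-4).
\end{equation}
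For a half $h$ at $v$, define
$$f(h)=\left\{\begin{array}{ll}
C(\alpha(h)) & \mbox{if }\alpha(h^*)\ge45,\\
\max(F_v(\alpha(h)),0) & \mbox{otherwise.}\end{array}\right.$$
Thus $F_v(\alpha(h))\le f(h)\le C(\alpha(h))$. We regard $f(h)/270$ as a flow
leaving $v$ along the rail of $h$. The next lemma says that this flow removes
the excess degree.

\begin{lemma}\label{feasible}
At a vertex $v$ of degree $k$, we have
$\sum_{h\ {\rm at}\ v}(f(h)-f(\bar h))\ge270(k-4)$.
\end{lemma}
\begin{proof}
Consider a corner at $v$ with halves $h_1,h_2$ and angle $90+\delta$. By
(\ref{supply}), it suffices to prove
\begin{equation}\label{corner}
f(h_1)+f(h_2)-f(\bar h_1)-f(\bar h_2)\ge F_v(\alpha(h_1))+F_v(\alpha(h_2)).
\end{equation}
This is clear if both opposite halves have defect at least $45$, since they
then carry no flow. So assume that $\alpha:=\alpha(\bar h_1)<45$. By
Lemma~\ref{opposite}, $\alpha(h_1)>45$, so the mean defect of $h_1$ and $h_2$
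exceeds $20$. The right side of (\ref{corner}) is therefore at most its value
for $F_4$, which is $-2.9\,\delta$ by (\ref{twin}).

Suppose that $\alpha':=\alpha(\bar h_2)<45$ as well. By (\ref{capbounds}) and
Lemma~\ref{valley},
$$f(\bar h_1)+f(\bar h_2)\le1.18(90-\alpha-\alpha')\le2.36\,\delta ,$$
and (\ref{corner}) follows.

Otherwise $f(\bar h_2)=0$. Put $\alpha_2=\alpha(h_2)$. Since
$f(h_2)=C(\alpha_2)$, it suffices to show that
$$C(\alpha_2)\ge C(\alpha)-2.9\,\delta .$$
Lemma~\ref{opposite} and (\ref{twin}) give $\alpha_2\le\alpha+3\delta$. There
are three cases.
\begin{itemize}
\item If $\delta\le0$, the inequality holds because $C$ has slope at most
$-\frac{29}{30}$ on $[0,45]$.
\item If $\delta>0$ and $\alpha\ge20$, then
$C(\alpha_2)\ge F_4(\alpha+3\delta)=C(\alpha)-2.9\,\delta$.
\item If $\delta>0$ and $\alpha<20$, we may assume $2.9\,\delta<C(\alpha)$.
Then $\delta<18.5-\alpha/2$ by (\ref{capbounds}), and Lemma~\ref{hidden} gives
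$\alpha_2\le\alpha+2\delta$. Hence $C(\alpha_2)\ge C(\alpha)-2\sigma\delta$,
and $2\sigma<2.9$.
\end{itemize}
\end{proof}

\subsection{Cost of the Flow}

\begin{lemma}\label{cheap}
$\sum_h f(h)c(h)\le54\kappa\,w(T)$.
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{product}
C(\alpha)H(\alpha)\le27\kappa\qquad\mbox{for }0\le\alpha\le45 .
\end{equation}
The function $H$ is concave, so it lies below its tangents. With
$t=\sigma(\alpha-18)/27$, the tangent at $18$ gives $H\le\kappa(1+t)$, while
$F_5=27(1-t)$. Hence $F_5H\le27\kappa$. The tangent at $22.5$ gives
$H(\alpha)\le0.009232(\alpha+1.07)$, so
$$F_4H\le{\textstyle\frac{29}{30}}\cdot0.009232\cdot23.035^2<4.736<27\kappa .$$

Call a half {\em active}\/ if its defect is less than $45$. Only active halves
carry flow. By Lemma~\ref{opposite}, each side of an edge borders at most one
active half, so $\sum|h|$ over the active halves is at most $2w(T)$. It thus
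suffices to show that each corner contributes at most $27\kappa$ times the
total rail length of its active halves.

Let the halves of the corner be $h_1,h_2$, with defects $\alpha_1\le\alpha_2$
and rail lengths $r_1,r_2$. If $f(h_2)=0$, the claim follows from
Lemma~\ref{cost} and (\ref{product}).

Otherwise both halves are active, and $f(h_i)=F_v(\alpha_i)$. Let $-s$ be the
slope of $F_v$, and put
$$\mu=(\alpha_1+\alpha_2)/2,\qquad\eta=(\alpha_2-\alpha_1)/2,\qquad
F=F_v(\mu).$$
Then $0<F\le45s$. Let $\theta=60+2\mu/3$ be the angle of the corner, and let
$D$ be the third side of its triangle. The other two angles of this triangle
differ by $2\eta$, so the law of sines gives
$$(r_1+r_2)\sin(\theta/2)=D\cos\eta,\qquad(r_2-r_1)\cos(\theta/2)=D\sin\eta .$$
Since $\tan y\le y/45$ for $0\le y\le45$, we obtain
$$D-(r_1+r_2)\sin(\theta/2)=(r_2-r_1)\cos(\theta/2)\tan(\eta/2)
\le(r_2-r_1)\eta/90 .$$
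The contribution of the corner is therefore
\begin{eqnarray*}
(F+s\eta)(D-r_2)+(F-s\eta)(D-r_1)&=&F(2D-r_1-r_2)-s\eta(r_2-r_1)\\
&\le&FH(\mu)(r_1+r_2)+\eta(r_2-r_1)(F/45-s).
\end{eqnarray*}
By (\ref{product}), this is at most $27\kappa(r_1+r_2)$.
\end{proof}

\subsection{Rounding the Flow}

We will use {\em systematic sampling}. Given items with probabilities in
$[0,1]$, lay intervals of these lengths end to end, and select the items whose
intervals meet a uniformly random translate of the integers. Each item is
selected with its probability, and the number selected takes at most two
values, which are consecutive.

\begin{theorem}\label{degfour}
Every finite set of points in the plane has a spanning tree of maximum degree
at most 4 whose weight is at most $(4+2\sin36^\circ)/5$ times that of an MST.
\end{theorem}
\begin{proof}
Put $p(h)=f(h)/270$, so that $p(h)<1/5$. If an edge carries flow in both
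directions, cancel equal amounts until it carries flow in at most one. This
preserves the net flow out of each vertex and does not increase
$\sum p(h)c(h)$. We construct a random legal set containing each half $h$ with
probability $p(h)$.

\smallskip\noindent{\em One vertex.}
Let $v$ have degree $k$. We want a random set $S_v$ of halves at $v$, with
these probabilities, such that no two of its members have corners with a common
edge. Each corner has total probability less than $2/5$. A corner of positive
probability has angle less than $112.5$, because $\alpha>2\theta-180$. So for
$k\le2$ there is at most one such corner, and for $k=3$ there are at most two.
For $k\le2$ the choice is now immediate.

For $k\ge3$, regard the corners as the edges of a $k$-cycle whose nodes are the
tree edges at $v$. The probabilities at each node add up to at most 1, and
their total is at most $\lfloor k/2\rfloor$. By Edmonds' description of the
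matching polytope~\cite{Ed}, they are the marginals of a random matching of the
cycle. Choose such a distribution minimizing the second moment of the size.
The size then takes at most two consecutive values. Indeed, if two matchings in
the support differed in size by 2 or more, an exchange along an alternating
path would reduce the second moment. From each matched corner select one half,
with probability proportional to $p$. This defines $S_v$.

By systematic sampling, choose also a random set $I_v$ of edges at $v$, which
contains each edge with probability equal to the flow entering $v$ along it.
Lemma~\ref{feasible} says that $|I_v|$ has mean at most that of $|S_v|+4-k$.
Each of these two variables takes at most two consecutive integer values, so
they can be coupled to make
\begin{equation}\label{count}
k-|S_v|+|I_v|\le4
\end{equation}
hold always.

\smallskip\noindent{\em One edge.}
Let $e=vu$ carry flow $a<2/5$ from $v$ to $u$, and none from $u$ to $v$. We
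couple $(S_v,I_v)$ with $(S_u,I_u)$. Divide a probability space into three
parts, of measures $a$, $(1-a)/2$ and $(1-a)/2$. Let the first part be both the
event that $e$ is a rail in $S_v$ and the event that $e\in I_u$. On this event,
$S_v$ does not move $e$.

Each endpoint moves $e$ from a corner on a given side with probability less
than $1/5<(1-a)/2$. So, outside the first part, we can place the moves of both
endpoints on one side of $e$ in the second part, and their moves on the other
side in the third. Then condition (c) always holds at $e$.

\smallskip\noindent{\em The whole tree.}
Root $T$ anywhere. Sample $(S_v,I_v)$ for each vertex conditionally on the
sample of its parent, using the coupling for the edge between them. Let $S$ be
the union of the sets $S_v$. It satisfies (a) and (c).

If a half of $S$ moves the rail of a half $h\in S_v$, then it lies at the other
end of that rail and has a different rail itself. A chain of such dependencies
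thus follows a walk in $T$ that never turns back. So the dependencies are
acyclic, and (b) holds.

By Lemma~\ref{legal} and (\ref{count}), $S$ yields a spanning tree of maximum
degree at most 4. By Lemma~\ref{cheap}, its expected weight is at most
$(1+54\kappa/270)\,w(T)=(1+\kappa/5)\,w(T)$. Some outcome is at least as good
as the expectation.
\end{proof}

\section{Optimality of the Guarantee}

The example of~\cite{KRY} shows that Theorem~\ref{degfour} cannot be improved.
Take the vertices of a regular pentagon inscribed in a unit circle, together
with the center. Five pairs of points are at distance 1, and all other pairs
are at distance at least $2\sin36>1$. The MST is the star, of weight 5. A tree
of maximum degree 4 contains at most four of the unit edges, so its weight is
at least $4+2\sin36$. Hence $\tau_4=(4+2\sin36^\circ)/5$.

\section{Trees of Degree Three}

For degree 3 we direct all flow away from a root, and Lemma~\ref{opposite} is
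the only result we need about opposite halves.

\begin{theorem}\label{degthree}
Every finite set of points in the plane has a spanning tree of maximum degree
at most 3 whose weight is at most $4/3$ times that of an MST.
\end{theorem}
\begin{proof}
Root $T$ at a leaf. To each of the two halves at the upper end of each edge,
assign the {\em mass}
$$p(h)=\frac{\max(180-\alpha(h),\,90)}{540}\in
\Big[\frac16,\frac13\Big].$$
By Lemma~\ref{cost}, $p(h)c(h)\le|h|/6$. Hence $\sum p(h)c(h)\le w(T)/3$. It
suffices to construct a random legal set of these halves that reduces all
degrees to at most 3 and contains each $h$ with probability at most $p(h)$.

We proceed from the root down. A vertex with at most one child selects nothing.
Let $v$ have $m\in\{2,3,4\}$ children. Let $e_0=e_{m+1}$ be its parent edge,
and let $e_1,\ldots,e_m$ follow it counterclockwise. For $1\le i\le m$, let
$L_i$ and $R_i$ be the halves at $v$ with rail $e_i$ that move $e_{i-1}$ and
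$e_{i+1}$, respectively. In every outcome, $v$ will select either only
$L$-halves or only $R$-halves.

Let $M_L$ and $M_R$ be the total masses of the two kinds. Let $\rho\ge1/3$ be
the total mass of the two halves with rail $e_0$ at the parent.
Lemma~\ref{opposite} gives $p(h)\le(90+\alpha(\bar h))/540$ for each of these
two halves. So by (\ref{sum}),
\begin{equation}\label{mass}
M_L+M_R-\rho\ge\frac{360m-180-180(5-m)}{540}=m-2 .
\end{equation}

Let $A$ be the event that the parent selects a half with rail $e_0$. Its
probability is at most $\rho$. The {\em demand}\/ of $v$ is $m-1$ on $A$ and
$m-2$ elsewhere. If $v$ selects that many halves, its final degree is 3. For an
event $\Omega$, let $N(\Omega)$ be the integral of the demand over $\Omega$.
By (\ref{mass}), the value of $N$ on the whole space is at most $M_L+M_R$.

Suppose we are given halves of one kind, each of mass at most $\Pr(\Omega)$,
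whose total mass is at least $N(\Omega)$. Then they can meet the demand on
$\Omega$. To see this, scale the masses down to total $N(\Omega)$, divide them
by $\Pr(\Omega)$, and sample systematically. The size of the sample has the
same distribution as the demand given $\Omega$, so the two can be made equal.

Let $Z_L$ and $Z_R$ be the events that the parent moves $e_0$ by an $L$-half
and by an $R$-half. Using auxiliary randomness, enlarge them to disjoint events
of probability exactly $1/3$. We will avoid $L_1$ on $Z_L$ and $R_m$ on $Z_R$.
This ensures condition (c), because the counterclockwise side of an edge at one
end is its clockwise side at the other. There are two cases.

Suppose that $N(Z_L)\le M_R$ and $N(Z_R)\le M_L$. We can then divide the space
into events $\Omega_R\supseteq Z_L$ and $\Omega_L\supseteq Z_R$ with
$N(\Omega_R)\le M_R$ and $N(\Omega_L)\le M_L$. Both have probability at least
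$1/3$. Use $R$-halves on $\Omega_R$ and $L$-halves on $\Omega_L$.

Otherwise, by symmetry, $N(Z_L)=M_R+2t$ with $t>0$. Note that
$N(Z_L)\le(m-1)/3$. If $m=2$, then $M_R\ge1/3$. If $m=4$, then (\ref{mass})
gives $M_R\ge7/3-4/3=1$. So $m=3$. Since $M_R\ge1/2$, we have $t\le1/12$ and
$\Pr(Z_L\cap A)=N(Z_L)-1/3\ge t$. Proceed as follows.
\begin{itemize}
\item On a part of $Z_L\cap A$ of probability $t$, select $L_2$ and $L_3$.
\item On the rest of $Z_L$, use $R$-halves. This event has probability $1/3-t$
and demand $M_R$. Each $R$-half has mass at most $M_R-1/3\le1/3-2t$.
\item Outside $Z_L$, use the remaining mass of the $L$-halves. This event has
probability $2/3$ and demand at most $M_L-2t$.
\end{itemize}

The selected set satisfies (a) and (c). For (b), order the vertices from the
root down, and at each vertex take $L$-halves by increasing index and
$R$-halves by decreasing index. Each vertex gains at most one edge, so those
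with at most one child also end with degree at most 3. Lemma~\ref{legal}
completes the proof.
\end{proof}

\section{Linear-Time Algorithms}

The algorithms need neither the flows nor any randomness. For degree 4,
consider the sets of halves in which no two members at the same vertex have
corners with a common edge. For degree 3, consider the sets in which each
vertex selects only $L$-halves or only $R$-halves. The proofs above show that
all such sets satisfy (a) and (b). It therefore suffices to find a cheapest one
that also satisfies (c) and the degree bounds.

Let the {\em state}\/ of an edge record which halves of the corners beside it
are selected. There are at most eight such halves, so the number of states is
bounded. Condition (c) depends on the state of one edge. Every other condition
depends only on the states of the edges at one vertex. A cheapest set can thus
be found by dynamic programming over $T$, and the new endpoints of each edge
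can be read off from its state.

Given $T$, this takes linear time in the real RAM model. Including the
computation of $T$~\cite{MS}, the trees of Theorems~\ref{degfour}
and~\ref{degthree} are found in $O(n\log n)$ time for $n$ points.

\section{Open Problems}

The conjecture of~\cite{FKKRY} has three parts, and we have proved the one for
degree 4. The two parts for degree 3 remain open. In the Euclidean plane the
bounds are now
$$\frac{3+\sqrt2}{4}\le\tau_3\le\frac43 ,$$
and the lower bound is conjectured to be the true value. For $L_1$ and
$L_\infty$ distances the conjectured ratio is $5/4$, and our results do not
improve the upper bound of $3/2$ proved in~\cite{FKKRY}.

\end{document}
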